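# A short proof of the effective criterion for finite monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas-León proved that finiteness of the monodromy of a pure ℓ-adic sheaf can be tested on extensions of explicitly bounded degree. We give a short proof. Integral Frobenius traces lie in a small finite set, so one monic polynomial vanishes on all of them. If the monodromy is infinite, Parseval's identity on a circle subgroup bounds the mean square of this polynomial from below, and Deligne's estimate gives a contradiction. A single extension suffices, and for a fixed coefficient field its degree is polynomial in the rank.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p\ne\ell$, and let $k_m$ be its extension of degree $m$. Let $X/k$ be a smooth, geometrically irreducible variety of dimension $\delta$. Let $\mathcal F$ be a lisse, geometrically irreducible $\overline{\mathbb Q}_\ell$-sheaf on $X$ of rank $r$, pure of weight $0$ for every embedding $\overline{\mathbb Q}_\ell\to\mathbb C$. Write $G_{\rm geom}\subset G_{\rm arith}\subset \mathrm{GL}_r$ for its monodromy groups and $F_x$ for the Frobenius at $x\in X(k_m)$. Assume that the characteristic polynomials of all $F_x$ have coefficients in a number field $E$ of degree at most $d$.

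We treat two cases at once, using two parameters $B$ and $\Lambda$.

**(a)** $X$ has an embedding $u:X\hookrightarrow\mathbb P^n$, and Sawin's complexity [S] satisfies $c_u(\mathcal F)\le C$. With $A_n$ the explicit constant recalled in §2, put
$$B=c_u(\overline{\mathbb Q}_\ell),\qquad \Lambda=A_nC.$$

**(b)** $X$ is a curve, and the breaks of $\mathcal F$ at each geometric point $s$ at infinity are at most $e_s$. With $e=\sum_s e_s$ and $b_i=\dim H^i_c(X_{\bar k},\overline{\mathbb Q}_\ell)$, put
$$B=b_0+b_1+e,\qquad \Lambda=r.$$

**Theorem 1.** *Let $D=(2r+1)^d$, and let $N$ be the least positive integer such that*
$$q^{N/2}>B\,r^D(\Lambda+r)^{2D}.$$
*If $\det\mathcal F$ has finite order, the following are equivalent.*

1. *$G_{\rm geom}$ is finite.*
2. *$G_{\rm arith}$ is finite.*
3. *For all $m\le N$ and $x\in X(k_m)$, the trace of $F_x$ is an algebraic integer.*
4. *For all $m\le N$ and $x\in X(k_m)$, the eigenvalues of $F_x$ are roots of unity.*
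5. *For all $x\in X(k_N)$, the trace of $F_x$ is an algebraic integer.*

This gives the main results of [RL], Theorems 1 and 2 there, with $N_1=N_2=N$.

The hypothesis on the determinant is assumed in the results proved in [RL, §3], but is omitted from that paper's introduction. It is necessary for (1)⇒(2): for $\ell\neq5$, the geometrically constant sheaf on which Frobenius acts by $(3+4i)/5$ satisfies (1) and not (2). We use it only for that implication.

### Previous work

The criterion without a bound on $m$ is due to Katz [K, 8.14] for curves and to Katz, Rojas-León and Tiep [KRT, Proposition 2.1] in general. The only proof of the effective criterion that I know is the one in [RL]. It has four steps.

- It extends to higher dimension Deligne's theorem [D2] that finitely many trace functions determine a semisimple sheaf.
- It expands an Adams power of $\mathcal F$ in Schur functors and applies that theorem to the positive and negative parts.
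- It applies the ineffective criterion, which settles (4).
- It reduces (3) to (4) using Newton polygons and Lafforgue's theorem.

To state the resulting bounds, let $M=M(E,r)$ be the least common multiple of the orders of the roots of unity of degree at most $r$ over $E$. Then
$$N_2^{\rm RL}=2R+\lfloor 2\log_q^+H\rfloor,\qquad 
N_1^{\rm RL}=r\Big(1+\Big\lfloor \tfrac{rf}{p-1}(1-p^{-\kappa})\Big\rfloor\Big)N_2^{\rm RL}$$
are the bounds for (4) and (3) respectively. Here $R\ge\binom{M+r-1}{M}$ is an explicit integer, $\kappa=\lfloor\log_p r\rfloor$, and $f$ is the largest ramification index of $E$ above $p$. The quantity $H$ is $2A_n(A_n^{M-1}C^M+rB)^2$ in case (a) and $2R^2(b_1+e)$ in case (b).

### What is new

The proof of Theorem 1 uses none of these four steps. It needs only the standard estimate for moments of traces, recalled in §2, and an elementary inequality on compact groups (Lemma 2). It treats traces directly, so no reduction of (3) to (4) is needed.

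It also proves more. One extension suffices, by (5). For fixed $d$, our $N$ grows polynomially in $r$, whereas $N_2^{\rm RL}$ grows at least exponentially because $\operatorname{lcm}(1,\dots,r+1)$ divides $M$. For the data $q=2$, $X=\mathbb A^1$, $r=4$, $E=\mathbb Q$, $e=1/4$ of [RL, §4], we get $N=141$ in place of $N_2^{\rm RL}=2304402$.

When $d$ is large compared with $r$, our $N$ can exceed the field-dependent bounds of [RL]. Section 4, which is not needed for Theorem 1, recovers and improves those bounds too.

The device of a polynomial vanishing on all values of a character comes from Brauer's proof of the Burnside–Brauer theorem [B]. Lemma 2 is a quantitative form, for compact groups, of Burnside's theorem that an irreducible linear group with finitely many traces is finite.

## 2. The standard moment estimate

This section is the usual setup for Deligne's equidistribution theorem [D1, §§2.2, 3.5], with the constants recorded.

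Identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Put $V=\mathbb C^r$, $V^{a,b}=V^{\otimes a}\otimes (V^\vee)^{\otimes b}$ and $G=G_{\rm geom}$. The group $G$ is reductive, because $V$ is faithful and irreducible. Let $F\in G_{\rm arith}$ be the image of an element of $\pi_1(X)$ lifting the geometric Frobenius of $k$. Then $F$ normalizes $G$, and $F_x\in F^mG$ for $x\in X(k_m)$.

**Deligne's estimate.** A $\mathrm{GL}_r$-stable subspace $W\subset V^{a,b}$ defines a lisse sheaf $\mathcal W$, pure of weight $0$. Put $h(W)=\sum_{i<2\delta}\dim H^i_c(X_{\bar k},\mathcal W)$. The group $H_c^{2\delta}$ is $W^G(-\delta)$, and $H^i_c$ has weights at most $i$ [D1, 3.3.1]. The trace formula therefore gives
$$\Big|q^{-m\delta}\sum_{x\in X(k_m)}\operatorname{tr}(F_x\mid W)-\operatorname{tr}(F^m\mid W^G)\Big|\le h(W)\,q^{-m/2}.\tag{2.1}$$

**Betti numbers.** For all $a,b\geq 0$,
$$h(V^{a,b})\le B\Lambda^{a+b}.\tag{2.2}$$

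In case (a), recall the definitions from [S]. The complexity $c(\mathcal A)$ of a complex on $\mathbb P^n$ is the largest sum of Betti numbers of its restriction to a generic linear subspace of dimension $0,\dots,n$, and $c_u(\mathcal F)=c(u_!\mathcal F)$. Sawin's tensor product bound [S, Theorems 5.2 and 8.1], also used in [RL], states that
$$c(\mathcal A\otimes\mathcal A')\le A_n\,c(\mathcal A)\,c(\mathcal A')$$
with an explicit $A_n\geq1$ depending only on $n$.

Verdier duality $\mathbb D$ preserves $c$. Indeed, the universal family of linear subspaces is smooth over $\mathbb P^n$, so $\mathbb D$ commutes with generic restriction up to shift and twist, and Poincaré duality applies. By the projection formula, the extension by zero of the sheaf attached to $V^{a,b}$ is, up to shift and twist,
$$u_!\overline{\mathbb Q}_\ell\otimes(u_!\mathcal F)^{\otimes a}\otimes(\mathbb Du_!\mathcal F)^{\otimes b}.$$
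This gives (2.2).

In case (b), the sheaf attached to $V^{a,b}$ has rank $w=r^{a+b}$ and breaks at most $e_s$ at $s$. Thus $h^0_c\le wb_0$ and $h^2_c\le w$, and the Grothendieck–Ogg–Shafarevich formula gives
$$h^1_c\le h^0_c+h^2_c-w(b_0-b_1+1)+we\le w(b_1+e).$$
This again gives (2.2).

**The unitarian trick.** Let $K$ be a maximal compact subgroup of $G$, and choose a basis in which $K\subset U(r)$. The group $K$ is Zariski dense in $G$. So it acts irreducibly, and it is infinite if $G$ is.

Maximal compact subgroups are conjugate, so some $\gamma\in FG$ normalizes $K$. Then $\gamma^*\gamma$ commutes with $K$ and is therefore a positive scalar. The group $\det G$ is finite [D1, 1.3.4] and $|\det F_x|=1$, so $|\det\gamma|=1$. Hence $\gamma$ is unitary.

Averaging over $K$, with its probability Haar measure, projects $W$ onto $W^G$. Therefore
$$\operatorname{tr}(F^m\mid W^G)=\int_K\operatorname{tr}(\gamma^mg\mid W)\,dg.\tag{2.3}$$

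Write $t_x=\operatorname{tr}F_x$. Purity gives $\overline{t_x}=\operatorname{tr}F_x^{-1}$. So (2.1)–(2.3) yield the moment estimate
$$\Big|q^{-m\delta}\sum_{x\in X(k_m)}t_x^{\,a}\,\overline{t_x}^{\,b}-\int_K\operatorname{tr}(\gamma^mg)^a\,\overline{\operatorname{tr}(\gamma^mg)}^{\,b}\,dg\Big|\le B\Lambda^{a+b}q^{-m/2}.\tag{2.4}$$

## 3. Proof of Theorem 1

**Lemma 2.** *Let $K\subset U(r)$ be an infinite closed subgroup acting irreducibly, and let $y\in U(r)$. For every monic $P\in\mathbb C[T]$ of degree $D\ge1$,*
$$\int_K|P(\operatorname{tr}(yg))|^2\,dg\ge r^{-D}.$$

*Proof.* As $K$ is a compact Lie group of positive dimension, there is a nontrivial continuous homomorphism $\lambda:U(1)\to K$. Write $\lambda(z)=\sum_j z^j\Pi_j$, where the $\Pi_j$ are the orthogonal projections onto the nonzero weight spaces. Replacing $z$ by $z^{-1}$ if necessary, assume that the largest exponent $w$ is positive. Put $\Pi=\Pi_w$.

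For fixed $g$, the function $P(\operatorname{tr}(yg\lambda(z)))$ is a Laurent polynomial in $z$. Its coefficient of $z^{wD}$ is $\operatorname{tr}(\Pi yg)^D$. By invariance of Haar measure, Parseval's identity and Jensen's inequality,
$$
\begin{aligned}
\int_K|P(\operatorname{tr}(yg))|^2dg
&=\int_K\int_0^1\big|P\big(\operatorname{tr}(yg\lambda(e^{2\pi i\theta}))\big)\big|^2\,d\theta\,dg\\
&\ge\int_K|\operatorname{tr}(\Pi yg)|^{2D}dg
\ \ge\ \Big(\int_K|\operatorname{tr}(\Pi yg)|^2dg\Big)^D.
\end{aligned}
$$
By Schur orthogonality, the last integral equals $\operatorname{tr}(\Pi yy^*\Pi)/r=\operatorname{rank}(\Pi)/r\ge1/r$. ∎

**Proof of Theorem 1.** The implications (2)⇒(4)⇒(3)⇒(5) are immediate.

*(5)⇒(1).* For $x\in X(k_N)$, the trace $t_x$ lies in $\mathcal O_E$, and all its conjugates have modulus at most $r$. Two distinct such numbers $t,t'$ are incongruent modulo $2r+1$. Otherwise $(t-t')/(2r+1)$ would be a nonzero algebraic integer with all conjugates of modulus less than $1$. So the $t_x$ take at most $|\mathcal O_E/(2r+1)|\le D$ values.

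Choose a monic polynomial $P=\sum_a p_aT^a$ of degree $D$ that vanishes at these values and whose remaining roots are $0$. All its roots have modulus at most $r$, so
$$\sum_a|p_a|\Lambda^a\le(\Lambda+r)^D.$$
Expand $|P|^2$ and apply (2.4) with $m=N$ to each term. Since $P(t_x)=0$ for every $x\in X(k_N)$, we get
$$\int_K|P(\operatorname{tr}(\gamma^Ng))|^2\,dg\le B(\Lambda+r)^{2D}q^{-N/2}<r^{-D}.$$
By Lemma 2, $K$ is finite. Hence so is $G$.

*(1)⇒(2).* Since $F$ normalizes the finite group $G$, some positive power of $F$ centralizes $G$. This power is a scalar by Schur's lemma, and the scalar is a root of unity because $\det F$ is one. So the group $\langle F\rangle G$ is finite. It is Zariski dense in $G_{\rm arith}$, which is therefore finite. ∎

## 4. Complement: constants depending on the field

The same tools give bounds in terms of $M=M(E,r)$. They also give the equivalence of (2), (3) and (4) with no hypothesis on the determinant. The idea of using the $M$-th power of Frobenius is taken from [RL].

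**Proposition 3.** *Let $N_2$ be the least positive integer with $q^{N_2/2}>B(\Lambda^M+r)$. Put $J=r(1+d\lfloor\log_2r\rfloor)$ and $N_1=JN_2$. With no hypothesis on $\det\mathcal F$, condition (2) is equivalent to (3) with $N_1$ in place of $N$, and to (4) with $N_2$ in place of $N$.*

Since $M\le M(\mathbb Q,rd)$, these constants can also be bounded using only the degree of $E$.

*Proof.* Condition (2) clearly implies the other two. Put $m=N_2$.

*Eigenvalues.* Suppose that the eigenvalues of $F_x$ are roots of unity for all $x\in X(k_m)$. They have degree at most $r$ over $E$, so $\operatorname{tr}(F_x^M)=r$. By (2.4) with $a=b=0$,
$$\big|q^{-m\delta}\,\#X(k_m)-1\big|\le Bq^{-m/2}<1.$$
In particular, there is a point $x_0\in X(k_m)$.

Let $\sigma$ be the cyclic shift on $V^{\otimes M}$, with eigenspaces $W_\zeta$ for $\zeta^M=1$. For every $g\in\mathrm{GL}_r$,
$$\operatorname{tr}(g^M)=\operatorname{tr}(\sigma g^{\otimes M})=\sum_\zeta\zeta\operatorname{tr}(g\mid W_\zeta).$$
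Put $\nu=\sum_\zeta\zeta\operatorname{tr}(F^m\mid W_\zeta^G)\in\overline{\mathbb Q}_\ell$. This is a sum of roots of unity, because $F^m$ acts on $W_\zeta^G$ as $F_{x_0}$ does. By (2.1), (2.2) and the point count above,
$$|\nu-r|\le B(\Lambda^M+r)q^{-m/2}<1.$$
This holds for every identification of $\overline{\mathbb Q}_\ell$ with $\mathbb C$, so $\nu=r$.

By (2.3), $\int_K\operatorname{tr}((\gamma^mg)^M)\,dg=r$. The matrices are unitary, so $(\gamma^mg)^M=1$ for all $g\in K$. Hence $\operatorname{tr}(\gamma^mg)$ takes finitely many values, and $G$ is finite by Lemma 2. Finally $\det F^m\in\det(F_{x_0})\det G$ is a root of unity, so (2) follows as in §3.

*Traces.* Suppose that (3) holds up to degree $N_1$, and let $x\in X(k_m)$. Then $\operatorname{tr}(F_x^j)$ is integral for $0\le j\le J$. We show that the eigenvalues of $F_x$ are algebraic integers. By purity and Kronecker's theorem they are then roots of unity, and the first part applies.

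Let $v$ be a finite place of $E$, normalized by $v(E^\times)=\mathbb Z$. Suppose that the non-integral eigenvalues in $\overline{E}_v$, with multiplicity, are $\alpha_1,\dots,\alpha_s$, where $s\ge1$. The sums $u_j=\sum_{i=1}^s\alpha_i^j$ are integral for $0\le j\le J$. The polynomial
$$\prod_{i=1}^s(1-T/\alpha_i)=1+a_1T+\dots+a_sT^s$$
is Galois invariant, so $a_i\in E_v$. As $v(a_i)>0$, we have $v(a_i)\ge1$. The recurrence
$$u_j=-a_1u_{j+1}-\dots-a_su_{j+s}$$
shows by induction on $i$ that $v(u_j)\ge i$ for $0\le j\le J-is$. Since $u_0=s$, we get $v(s)\ge J/r$. This contradicts $v(s)\le d\lfloor\log_2r\rfloor$. ∎

**Comparison with [RL].** We may assume $r\ge2$, since in rank one the determinant hypothesis of [RL] already means finite monodromy. We have
$$N_2=1+\lfloor2\log_q^+(B(\Lambda^M+r))\rfloor.$$
In case (a), expanding the square in $H$ gives $B(\Lambda^M+r)\le H$. In case (b), $X\ne\mathbb P^1$, so $b_0\le b_1$ and $B(r^M+r)\le Hr^M$; moreover $M\log_qr\le M(r-1)\le R-1$. In both cases $N_2<N_2^{\rm RL}$.

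The bound $N_1^{\rm RL}$ is stated for $\det\mathcal F$ of finite order, with integrality tested only above $p$. Under that hypothesis, Lafforgue's theorem says that the Frobenius eigenvalues are units at all other finite places ([L, VII.6–VII.7]; see also [D2, §1]). With this same input, the last step of our proof is needed only for $v\mid p$, where $v(s)\le f\kappa$. So $J=r(1+f\kappa)$ suffices. Since $\frac r{p-1}(1-p^{-\kappa})\ge\frac{p^\kappa-1}{p-1}\ge\kappa$, the resulting bound $JN_2$ is smaller than $N_1^{\rm RL}$.

## References

[B] R. Brauer, *A note on theorems of Burnside and Blichfeldt*, Proc. Amer. Math. Soc. 15 (1964), 31–34.

[D1] P. Deligne, *La conjecture de Weil. II*, Publ. Math. IHÉS 52 (1980), 137–252.

[D2] P. Deligne, *Finitude de l'extension de $\mathbb Q$ engendrée par des traces de Frobenius, en caractéristique finie*, Mosc. Math. J. 12 (2012), 497–514.

[K] N. M. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, Princeton University Press, 1990.

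[KRT] N. M. Katz, A. Rojas-León and P. H. Tiep, *Rigid local systems with monodromy group the Conway group $\mathrm{Co}_3$*, J. Number Theory 206 (2020), 1–23; arXiv:1810.04587.

[L] L. Lafforgue, *Chtoucas de Drinfeld et correspondance de Langlands*, Invent. Math. 147 (2002), 1–241.

[RL] A. Rojas-León, *An effective criterion for finite monodromy of ℓ-adic sheaves*, arXiv:2207.07155 (2022).

[S] W. Sawin, with A. Forey, J. Fresán and E. Kowalski, *Quantitative sheaf theory*, J. Amer. Math. Soc. 36 (2023), 653–726; arXiv:2101.00635.
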